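\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\wc}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[The relaxed energy for biharmonic maps]{A short proof of partial regularity for minimizers of the relaxed energy for biharmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Yin constructed a minimizer of the relaxed Hessian energy of maps from an $m$-dimensional domain into a sphere, and showed that it is biharmonic and smooth off a closed set of finite $(m-4)$-dimensional Hausdorff measure. We give a short proof of this theorem, which applies to every minimizer. The monotonicity formula is replaced by a single domain variation, and no regularity theorem for biharmonic maps is quoted. As a complement, we show that the exceptional set is rectifiable for all $m\geq5$.
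\end{abstract}
\subjclass{35J48, 49J45, 58E20}
\keywords{relaxed energy, biharmonic maps, Morrey estimate, partial regularity}

\maketitle

\section{Introduction}

Throughout the paper, $\Omega\subset\Real^m$ is a bounded domain with smooth boundary and $S^n$ is the unit sphere of $\Real^{n+1}$. The Hessian energy of $u\in W^{2,2}(\Omega,S^n)$ is
\begin{equation*}
\HH(u)=\int_\Omega\abs{\Delta u}^2dx.
\end{equation*}
The map $u$ is biharmonic if it is critical for the variations $(u+t\phi)/\abs{u+t\phi}$, that is, if
\begin{equation}\label{eqn:biharmonic}
\int_\Omega\Delta u\cdot\Delta\big(\phi-(\phi\cdot u)u\big)\,dx=0\qquad\text{for all }\phi\in C_0^\infty(\Omega,\Real^{n+1}).
\end{equation}

The regularity theory of these maps began with Chang, Wang and Yang \cite{CWY}, who found a monotonicity formula for stationary biharmonic maps (see also Angelsberg \cite{Ang}) and proved partial regularity for sphere targets. General targets were treated by Wang \cite{W2} and, by another method, by Struwe \cite{Struwe}. For minimizing maps, Hong and Wang \cite{HW} and Scheven \cite{Scheven} lowered the dimension of the singular set to $m-5$.

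Relaxed energies go back to Bethuel, Brezis and Coron \cite{BBC}, who introduced them for harmonic maps. In that setting Giaquinta, Modica and Sou\v cek \cite{GMS} proved partial regularity of the minimizers. Hong and Wang \cite{HW} showed that the infimum of $\HH$ over continuous maps can exceed its minimum over Sobolev maps, so relaxation is natural for the Hessian energy too.

Fix $u_0\in C^\infty(\overline\Omega,S^n)$. Let $W^{2,2}_{u_0}$ be the set of $u\in W^{2,2}(\Omega,S^n)$ with $u=u_0$ and $\nabla u=\nabla u_0$ on $\partial\Omega$, and put
\begin{equation*}
C^\infty_{u_0}=W^{2,2}_{u_0}\cap C^\infty(\overline\Omega,S^n),\qquad
\mathcal A=W^{2,2}_{u_0}\cap W^{1,m+1}(\Omega,S^n).
\end{equation*}

\begin{defn}
The relaxed energy of $u\in W^{2,2}_{u_0}$ is
\begin{equation*}
F(u)=\inf\Big\{\liminf_{i\to\infty}\HH(u_i)\ \Big|\ u_i\in C^\infty_{u_0},\ u_i\wc u\text{ in }W^{2,2}\Big\},
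\end{equation*}
where $\inf\emptyset=+\infty$. For $\varepsilon>0$, the perturbed energy of $u\in\mathcal A$ is
\begin{equation*}
\HH_\varepsilon(u)=\int_\Omega\big(\abs{\Delta u}^2+\varepsilon\abs{\nabla u}^{m+1}\big)\,dx.
\end{equation*}
\end{defn}

Using this perturbation, which is modeled on \cite{GHY}, Hong and Yin proved the following result \cite[Theorem 1.1]{HY}.

\begin{thm}\label{thm:first}
For every $\varepsilon>0$, the functional $\HH_\varepsilon$ has a minimizer $u_\varepsilon$ in $\mathcal A$. Every sequence $\varepsilon\to0$ has a subsequence $\varepsilon_i$ such that $u_i=u_{\varepsilon_i}$ converges weakly in $W^{2,2}$ to a map $u$ with these properties:

(1) $u$ minimizes $F$ in $W^{2,2}_{u_0}$ and is biharmonic;

(2) for a constant $\varepsilon_0=\varepsilon_0(m,n)>0$, the map $u$ is smooth outside
\begin{equation*}
\Sigma=\Big\{x\in\Omega\ \Big|\ \liminf_{i\to\infty}R^{4-m}\int_{B_R(x)}\abs{\Delta u_i}^2dx\geq\varepsilon_0\ \text{ whenever }B_R(x)\subset\Omega\Big\};
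\end{equation*}

(3) $\Sigma$ is relatively closed in $\Omega$ and $\mathcal H^{m-4}(\Sigma)<\infty$ (if $m\leq3$, then $\Sigma$ is empty).
\end{thm}

Our aim is a simpler proof of this theorem. Put $I=\inf_{\mathcal A}\HH$, and call $\{u_i\}\subset\mathcal A$ a \emph{minimizing sequence} if $\HH(u_i)\to I$. The perturbation will serve only to produce such a sequence, because we prove:

\begin{thm}\label{thm:second}
If a minimizing sequence $\{u_i\}$ converges weakly in $W^{2,2}$ to $u$, then (1), (2) and (3) hold. Every minimizer of $F$ is the weak limit of a minimizing sequence.
\end{thm}

In particular, every minimizer of $F$ is biharmonic and partially regular. This was left open in \cite[Section 2]{HY}. The idea of working with an arbitrary minimizing sequence of continuous maps is due to Lin \cite{Lin} in the case of harmonic maps.

The main difficulty is to pass from small energy at one scale to small energy at all scales. The monotonicity formula does not give this directly, since it contains boundary integrals with no sign. For stationary maps they are handled by choosing good radii, together with an iteration or a Lebesgue point argument \cite{CWY,W2,Struwe,Scheven}. Later work on boundary regularity \cite{GLW,AS} also starts from such a formula. Hong and Yin derive a perturbed formula for $u_\varepsilon$, which has one more unfavorable term. They carry Struwe's argument through the limit $\varepsilon\to0$ at common Lebesgue points, and then quote his regularity theorem.

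We use instead the first variation along the one smooth vector field
\begin{equation}\label{eqn:field}
X_\rho(x)=(\rho^2+\abs{x}^2)^{\frac{4-m}{2}}\,x.
\end{equation}
It turns out to be a sum of squares, one of which controls the scaled energy on $B_\rho$ (Lemma \ref{lem:key}). The Morrey estimate follows at once. For $\rho=0$ the identity contains the positive integrand of the formula in \cite{CWY,Ang}, but we know of no earlier use of \eqref{eqn:field} for this purpose.

That a small Morrey norm implies smoothness is known \cite{CWY,W2,Struwe}, and we include a one-page proof for spheres. It uses the conservation law of Wang \cite{W1} and Strzelecki \cite{Strz} and the potential estimate of Hedberg \cite{Hed} and Adams \cite{Adams}. A related decay argument in dimension four, based on a Hodge decomposition, appears in \cite{WZ}. Here we need only the maximal theorem and interior estimates for the Laplacian.

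For $m=5$, Hong and Yin also showed that $\Sigma$ is rectifiable. The same identity gives this in all higher dimensions as well.

\begin{thm}\label{thm:third}
For $m\geq5$, the set $\Sigma$ in Theorem \ref{thm:second} is countably $(m-4)$-rectifiable.
\end{thm}

We do not reprove their results on sequences of stationary maps or on the support of the defect measure.

In Section 2 we compute the first variations along a minimizing sequence. Section 3 contains the Morrey estimate, and Section 4 completes the proofs of Theorems \ref{thm:first} and \ref{thm:second}. Section 5, which is not needed for these two theorems, proves Theorem \ref{thm:third}.

\section{The perturbed problem and minimizing sequences}

Subscripts $\alpha,\beta,\gamma$ denote partial derivatives, and repeated indices are summed. In Sections 3 and 4, $C$ depends only on $m$ and $n$. Integration by parts shows that
\begin{equation}\label{eqn:null}
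\int_\Omega\big(\abs{\Delta v}^2-\abs{\nabla^2v}^2\big)\,dx\quad\text{has the same value for all }v\in W^{2,2}_{u_0}.
\end{equation}
Hence a sequence in $W^{2,2}_{u_0}$ with bounded energy subconverges, weakly in $W^{2,2}$ and strongly in $W^{1,2}$, to an element of $W^{2,2}_{u_0}$. For an $S^n$-valued map $v\in W^{2,2}$ we have $v\cdot\Delta v=-\abs{\nabla v}^2$, so
\begin{equation}\label{eqn:sphere}
\abs{\nabla v}^2\leq\abs{\Delta v}.
\end{equation}

The first lemma is routine and follows the opening of \cite[Section 2]{HY}.

\begin{lem}\label{lem:soft}
(a) The minimum of $F$ is $I$, and the minimizers of $F$ are exactly the weak limits of minimizing sequences.

(b) $\HH_\varepsilon$ has a minimizer $u_\varepsilon$ in $\mathcal A$, and $\{u_{\varepsilon_i}\}$ is a minimizing sequence whenever $\varepsilon_i\to0$.
\end{lem}

\begin{proof}
(a) Let $v\in\mathcal A$. Extended by zero, $v-u_0$ belongs to $W^{2,2}\cap W^{1,m+1}(\Real^m)$. Split it with a partition of unity, translate the boundary pieces slightly into $\Omega$, and mollify. This gives $\varphi_j\in C_0^\infty(\Omega)$ converging to $v-u_0$ in $W^{2,2}\cap W^{1,m+1}$, hence uniformly and in $W^{1,4}$. By the chain rule, $(u_0+\varphi_j)/\abs{u_0+\varphi_j}\to v$ in $W^{2,2}$. So $C^\infty_{u_0}$ is dense in $\mathcal A$ for the $W^{2,2}$ norm.

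Clearly $F\geq I$. By density, $F(u)=I$ for each weak limit $u$ of a minimizing sequence, and such limits exist. Conversely, if $F(u)=I$, there are $u_i\in C^\infty_{u_0}$ with $\norm{u_i-u}_{L^2}<1/i$ and $\HH(u_i)<I+1/i$. They form a minimizing sequence converging weakly to $u$.

(b) The direct method gives $u_\varepsilon$. For every $v\in\mathcal A$ we have $\HH(u_{\varepsilon_i})\leq\HH_{\varepsilon_i}(v)\to\HH(v)$.
\end{proof}

For a map $v$ of class $W^{2,2}$ and a smooth vector field $X$, set
\begin{equation*}
S(v,X)=\int\Big(\abs{\nabla^2v}^2\dv X-4\,v_{\alpha\gamma}\cdot v_{\beta\gamma}\,X^\beta_\alpha-2\,v_{\alpha\gamma}\cdot v_\beta\,X^\beta_{\alpha\gamma}\Big)\,dx.
\end{equation*}
One of $v$ and $X$ will always have compact support. For $y,z\in\Real^{n+1}$ we write $(y\wedge z)^{ab}=y^az^b-y^bz^a$, normed so that $\abs{y\wedge z}^2=\abs{y}^2\abs{z}^2-(y\cdot z)^2$.

\begin{lem}\label{lem:var}
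Let $\{u_i\}$ be a minimizing sequence with $u_i\wc u$. Then
\begin{equation}\label{eqn:inner}
\lim_{i\to\infty}S(u_i,X)=0\qquad\text{for all }X\in C_0^\infty(\Omega,\Real^m).
\end{equation}
Moreover, $u$ is biharmonic, and $\tau=u\wedge\Delta u$ satisfies, as a distribution,
\begin{equation}\label{eqn:law}
\Delta\tau=2\,\partial_\alpha(u_\alpha\wedge\Delta u).
\end{equation}
\end{lem}

\begin{proof}
Let $P$ be a smooth, compactly supported field of antisymmetric matrices on $\Omega$. Consider either of the variations
\begin{equation*}
u_i^t=u_i\circ(\mathrm{id}+tX),\qquad u_i^t=e^{tP}u_i.
\end{equation*}
Both lie in $\mathcal A$ for small $\abs{t}$. After a change of variables in the first case, $\HH(u_i^t)$ is the integral of a quadratic form in $(u_i,\nabla u_i,\nabla^2u_i)$ whose coefficients are smooth in $(x,t)$ and independent of $i$. Therefore
\begin{equation*}
I\leq\HH(u_i^t)=\HH(u_i)+ta_i+O(t^2)
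\end{equation*}
uniformly in $i$, where $a_i$ is the derivative at $t=0$. Using both signs of $t$, we get $\limsup\abs{a_i}\leq O(\abs{t})$. Hence $a_i\to0$.

For the first variation, \eqref{eqn:null} allows us to differentiate $\int\abs{\nabla^2u_i^t}^2$ instead. With $u_i$ and its derivatives evaluated at $x+tX(x)$,
\begin{equation*}
(u_i^t)_{\alpha\gamma}=u_{i,\alpha\gamma}+t\big(u_{i,\beta\gamma}X^\beta_\alpha+u_{i,\alpha\beta}X^\beta_\gamma+u_{i,\beta}X^\beta_{\alpha\gamma}\big)+O(t^2)\abs{\nabla^2u_i}.
\end{equation*}
The change of variables contributes the factor $1-t\dv X+O(t^2)$. Thus $a_i=-S(u_i,X)$, which proves \eqref{eqn:inner}.

For the second variation, $a_i=2\int\Delta u_i\cdot\Delta(Pu_i)$. The term $\Delta u_i\cdot P\Delta u_i$ vanishes by antisymmetry, and the other terms pass to the limit because $u_i\to u$ in $W^{1,2}$. We obtain
\begin{equation}\label{eqn:outer}
\int_\Omega\Delta u\cdot\Delta(Pu)\,dx=\int_\Omega\Delta u\cdot\big((\Delta P)u+2P_\alpha u_\alpha\big)\,dx=0.
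\end{equation}
The choice $P=\varphi\,(e_b\otimes e_a-e_a\otimes e_b)$ with $\varphi\in C_0^\infty(\Omega)$ gives \eqref{eqn:law}. Since $\nabla u\in L^4$ by \eqref{eqn:sphere}, mollification extends \eqref{eqn:outer} to compactly supported antisymmetric $P\in W^{2,2}\cap W^{1,4}$. Taking $P=\phi\otimes u-u\otimes\phi$ gives \eqref{eqn:biharmonic}.
\end{proof}

\section{The Morrey estimate}

The following identity involves no equation and no constraint on the values of the map.

\begin{lem}\label{lem:key}
Let $m\geq5$ and $\rho>0$. Put $s=\rho^2+\abs{x}^2$ and $q=s^{(2-m)/2}$, and let $X_\rho$ be given by \eqref{eqn:field}. For every compactly supported $w\in W^{2,2}(\Real^m,\Real^{n+1})$,
\begin{equation}\label{eqn:key}
S(w,X_\rho)=(m-4)(T_1+T_2+T_3),
\end{equation}
where
\begin{align*}
T_1&=\int\rho^2q\abs{\nabla^2w}^2dx,\\
T_2&=4\int q\Big(\abs{\nabla w+x^\alpha\nabla w_\alpha}^2+(m-2)\frac{\abs{x^\alpha w_\alpha}^2}{s}\Big)\,dx,\\
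T_3&=(m-2)\int\frac{\rho^2q}{s}\Big(3\abs{\nabla w}^2+m\frac{\abs{x^\alpha w_\alpha}^2}{s}\Big)\,dx.
\end{align*}
In particular,
\begin{equation}\label{eqn:coercive}
\rho^{4-m}\int_{B_\rho}\abs{\nabla^2w}^2dx\leq C\,S(w,X_\rho).
\end{equation}
\end{lem}

\begin{proof}
Write $k=m-4$ and $X=X_\rho$. Then
\begin{equation*}
X^\beta_\alpha=q\,(s\,\delta_{\alpha\beta}-k\,x^\alpha x^\beta),\qquad \dv X=q\,(4s+k\rho^2).
\end{equation*}
So the first two terms of $S(w,X)$ add up to
\begin{equation}\label{eqn:A}
k\int q\Big(\rho^2\abs{\nabla^2w}^2+4\abs{x^\alpha\nabla w_\alpha}^2\Big)\,dx.
\end{equation}
Since $X$ is a gradient, $X^\beta_{\alpha\gamma}$ is symmetric in its three indices. Hence the third term is
\begin{equation*}
-\int\partial_\gamma(w_\alpha\cdot w_\beta)\,X^\beta_{\alpha\gamma}\,dx=\int w_\alpha\cdot w_\beta\,(\dv X)_{\alpha\beta}\,dx.
\end{equation*}
Differentiating $\dv X=4s^{-k/2}+k\rho^2s^{-k/2-1}$ twice, we find that this equals
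\begin{equation}\label{eqn:B}
k\int q\Big[(m-2)\Big(4+m\frac{\rho^2}{s}\Big)\frac{\abs{x^\alpha w_\alpha}^2}{s}-\Big(4+(m-2)\frac{\rho^2}{s}\Big)\abs{\nabla w}^2\Big]dx.
\end{equation}
The negative term is absorbed by a Hardy identity. Expand $\abs{\nabla w+x^\alpha\nabla w_\alpha}^2$ and integrate the cross term $x\cdot\nabla\abs{\nabla w}^2$ by parts, using $\dv(qx)=q\,(2+(m-2)\rho^2/s)$. The result is
\begin{equation*}
\int q\abs{x^\alpha\nabla w_\alpha}^2dx=\int q\Big[\abs{\nabla w+x^\alpha\nabla w_\alpha}^2+\Big(1+(m-2)\frac{\rho^2}{s}\Big)\abs{\nabla w}^2\Big]dx.
\end{equation*}
Inserting this in \eqref{eqn:A} and adding \eqref{eqn:B} gives \eqref{eqn:key}. Finally, $\rho^2q\geq2^{(2-m)/2}\rho^{4-m}$ on $B_\rho$, which gives \eqref{eqn:coercive}.
\end{proof}

\begin{prop}\label{prop:morrey}
Let $\{u_i\}$ be a weakly convergent minimizing sequence, let $B_r(y)\subset\Omega$, and put
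\begin{equation*}
E=\limsup_{i\to\infty}r^{4-m}\int_{B_r(y)}\abs{\Delta u_i}^2dx.
\end{equation*}
Then for $0<\rho\leq r/2$,
\begin{equation*}
\limsup_{i\to\infty}\rho^{4-m}\int_{B_\rho(y)}\abs{\nabla^2u_i}^2dx\leq C\,(E+E^{1/2}).
\end{equation*}
\end{prop}

\begin{proof}
We use minimality only through \eqref{eqn:inner}, which is preserved by translations and dilations. So we may assume $B_r(y)=B_1$. Fix $\zeta\in C_0^\infty(B_1)$ with $\zeta=1$ on $B_{3/4}$, and $\eta\in C_0^\infty(B_{3/4})$ with $\eta=1$ on $B_{1/2}$. Put $w_i=\zeta(u_i-\bar u_i)$, where $\bar u_i$ is the mean of $u_i$ over $B_1$. By Poincar\'e's inequality,
\begin{equation*}
\norm{w_i}_{W^{2,2}}^2\leq C\int\abs{\Delta w_i}^2dx\leq C\int_{B_1}\big(\abs{\Delta u_i}^2+\abs{\nabla u_i}^2\big)\,dx.
\end{equation*}
Hence \eqref{eqn:sphere} gives $\limsup\norm{w_i}^2_{W^{2,2}}\leq C(E+E^{1/2})$. If $m\leq4$, this already proves the assertion.

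Let $m\geq5$. Since $\nabla w_i=\nabla u_i$ on $B_{3/4}$,
\begin{equation}\label{eqn:split}
S(w_i,X_\rho)=S(u_i,\eta X_\rho)+S(w_i,(1-\eta)X_\rho).
\end{equation}
For fixed $\rho$, the first term on the right tends to zero by \eqref{eqn:inner}. The second is at most $C\norm{w_i}^2_{W^{2,2}}$, because $(1-\eta)X_\rho$ is bounded in $C^2(\overline{B_1})$ independently of $\rho$. Now apply \eqref{eqn:coercive} to $w_i$.
\end{proof}

\section{Partial regularity}

\begin{prop}\label{prop:reg}
There is $\delta=\delta(m,n)\in(0,1)$ with the following property. Let $U\subset\Real^m$ be open, and let $u\in W^{2,2}(U,S^n)$ satisfy \eqref{eqn:law} and
\begin{equation}\label{eqn:small}
t^{4-m}\int_{B_t(x)}\abs{\Delta u}^2\leq\delta\qquad\text{for all }B_t(x)\subset U.
\end{equation}
Then $u$ is smooth in $U$.
\end{prop}

\begin{proof}
Splitting $\Delta u$ into its tangential and normal parts gives
\begin{equation}\label{eqn:parts}
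\Delta u^b=u^a\tau^{ab}-\abs{\nabla u}^2u^b,\qquad\abs{\Delta u}^2=\abs{\tau}^2+\abs{\nabla u}^4.
\end{equation}
We treat $v=\nabla u$ and $v=\tau$ together. By the identity $\Delta u_\alpha=\partial_\alpha\Delta u$, and by \eqref{eqn:law} and \eqref{eqn:sphere}, each solves an equation
\begin{equation}\label{eqn:system}
\Delta v=\dv G,\qquad\abs{G}\leq C\abs{\Delta u}^p.
\end{equation}
Here $p=1$ for $v=\nabla u$, and $p=3/2$ for $v=\tau$. Put $\ell=4/(2p-1)$, which is $4$ and $2$ respectively. Thus $\abs{\Delta u}^2$ is the sum of the two functions $\abs{v}^\ell$.

Let $B=B_r(y)$ with $B_{4r}(y)\subset U$, and put $f=\abs{\Delta u}^p\chi_B$. Let $\Phi$ be the fundamental solution of $\Delta$ and $z=\dv\big(\Phi*(G\chi_B)\big)$. Then $v-z$ is harmonic in $B$, and for almost every $x\in B$,
\begin{equation}\label{eqn:potential}
\abs{z(x)}\leq C\int\frac{f(x')}{\abs{x-x'}^{m-1}}\,dx'\leq C\int_0^{3r}\Big(t^{-m}\int_{B_t(x)}f\Big)\,dt.
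\end{equation}

{\bf Step one: decay.} Let $Mf$ be the Hardy--Littlewood maximal function. By H\"older's inequality and \eqref{eqn:small}, the last integrand in \eqref{eqn:potential} is at most $C\min\{Mf(x),\,\delta^{p/2}t^{-2p}\}$. Integrating this bound over $0<t<\infty$ gives Hedberg's inequality
\begin{equation*}
\abs{z}\leq C\delta^{1/4}(Mf)^{1-\frac1{2p}}.
\end{equation*}
Since $\ell(1-\frac1{2p})=2/p>1$ and $M$ is bounded on $L^{2/p}(\Real^m)$,
\begin{equation*}
\int_B\abs{z}^\ell\leq C\delta^{1/2}\int_B\abs{\Delta u}^2.
\end{equation*}
For $0<\theta\leq1/2$, the mean value property of $v-z$ gives
\begin{equation*}
\int_{B_{\theta r}(y)}\abs{v}^\ell\leq C\theta^m\int_B\abs{v}^\ell+C\int_B\abs{z}^\ell.
\end{equation*}
Adding the two cases, we find $C_1=C_1(m,n)\geq1$ such that
\begin{equation*}
\int_{B_{\theta r}(y)}\abs{\Delta u}^2\leq C_1(\theta^m+\delta^{1/2})\int_{B_r(y)}\abs{\Delta u}^2.
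\end{equation*}
Choose $\theta=1/(2C_1)$ and $\delta=\theta^{2m}$. The factor on the right is then $\theta^{m-1}$.

{\bf Step two: boundedness.} Iterate this decay around each $x\in B$, starting from the radius $r/2$. We obtain a constant $K=K(u,r)$ such that
\begin{equation*}
\int_{B_t(x)}\abs{\Delta u}^2\leq Kt^{m-1}\qquad\text{for }x\in B,\ 0<t\leq3r.
\end{equation*}
The last integrand in \eqref{eqn:potential} is therefore at most $C(K/t)^{p/2}$. This is integrable near $t=0$ because $p<2$, so $z$ is bounded in $B$. Hence $\nabla u$ and $\tau$ are locally bounded in $U$. By \eqref{eqn:parts}, so is $\Delta u$.

{\bf Step three: smoothness.} We use the classical interior estimates for a distributional solution of $\Delta v=\dv G$ (see \cite[Chapter 4]{GT}): locally, $G\in L^\infty$ implies $v\in C^{0,1/2}$, and $G\in C^{j,1/2}$ implies $v\in C^{j+1,1/2}$. By Step two, $\nabla u$ and $\tau$ are locally $C^{0,1/2}$. If they are locally $C^{j,1/2}$, then so is $\Delta u$ by \eqref{eqn:parts}, and so are both fields $G$ in \eqref{eqn:system}. Thus $\nabla u$ and $\tau$ are locally $C^{j+1,1/2}$, and $u$ is smooth by induction.
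\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:first} and \ref{thm:second}]
By Lemma \ref{lem:soft}, it suffices to prove (1)--(3) for a minimizing sequence $u_i\wc u$. Property (1) is contained in Lemmas \ref{lem:soft} and \ref{lem:var}.

For (2), let $\varepsilon_0\leq1$ and $x_0\in\Omega\setminus\Sigma$. There are a ball $B_R(x_0)\subset\Omega$ and a subsequence along which $R^{4-m}\int_{B_R(x_0)}\abs{\Delta u_i}^2<\varepsilon_0$. Given $B_t(y)\subset B_{R/4}(x_0)$, apply Proposition \ref{prop:morrey} to this subsequence with $r=R/2$ and $\rho=t$. By weak lower semicontinuity,
\begin{equation*}
t^{4-m}\int_{B_t(y)}\abs{\Delta u}^2dx\leq C\varepsilon_0^{1/2}.
\end{equation*}
Fix $\varepsilon_0$ so that the right side is at most $\delta$. Then $u$ is smooth in $B_{R/4}(x_0)$ by Proposition \ref{prop:reg}.

For (3), let $x_j\in\Sigma$ converge to $x\in\Omega$, and let $B_R(x)\subset\Omega$. If $r<R$, then $B_r(x_j)\subset B_R(x)$ for large $j$, so $\liminf_i\int_{B_R(x)}\abs{\Delta u_i}^2\geq\varepsilon_0r^{m-4}$. Letting $r\to R$ shows that $x\in\Sigma$. Thus $\Sigma$ is relatively closed.

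If $m\leq3$, then $\Sigma$ is empty because the energies are bounded. Let $m\geq4$ and $\kappa>0$. Vitali's covering lemma gives disjoint balls $B_{r_j}(x_j)\subset\Omega$, with $x_j\in\Sigma$ and $r_j<\kappa$, such that the balls $B_{5r_j}(x_j)$ cover $\Sigma$. By Fatou's lemma,
\begin{equation*}
\varepsilon_0\sum_jr_j^{m-4}\leq\sum_j\liminf_{i\to\infty}\int_{B_{r_j}(x_j)}\abs{\Delta u_i}^2dx\leq I.
\end{equation*}
Letting $\kappa\to0$ gives $\mathcal H^{m-4}(\Sigma)\leq CI/\varepsilon_0$.
\end{proof}

\section{A further result: rectifiability of the concentration set}

As in \cite{HY}, we show that the limiting energy has a density and then appeal to Preiss. Besides standard facts on densities, we use two theorems.

\emph{Preiss's theorem} \cite{Preiss}. Let $k$ be an integer and $\sigma$ a Radon measure on $\Real^m$. If $\lim_{t\to0}t^{-k}\sigma(B_t(x))$ exists in $(0,\infty)$ for $\sigma$-a.e.\ $x$, then $\sigma$ is carried by a countably $k$-rectifiable set.

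\emph{Wiener's Tauberian theorem} \cite[Theorem 9.7]{Rudin}, in multiplicative form. Let $\Theta\in L^\infty(0,\infty)$. Suppose that
\begin{equation}\label{eqn:wiener}
\lim_{\rho\to0}\int_0^\infty K(t)\,\Theta(\rho t)\,\frac{dt}t=L\int_0^\infty K(t)\,\frac{dt}t
\end{equation}
for one $K\in L^1(dt/t)$ whose Mellin transform $\int_0^\infty K(t)t^z\,dt/t$ has no zero on the imaginary axis. Then \eqref{eqn:wiener} holds for every $K\in L^1(dt/t)$.

\begin{proof}[Proof of Theorem \ref{thm:third}]
Put $k=m-4$. Passing to a subsequence can only enlarge $\Sigma$, so we may assume that $\abs{\nabla^2u_i}^2dx\wc\mu$ as Radon measures in $\Omega$. For small $t$, the ratio $t^{-k}\mu(B_t(x))$ is bounded above locally uniformly in $x$, by Proposition \ref{prop:morrey}. It is at least $\varepsilon_0/m$ when $x\in\Sigma$. Hence $\mu$ and $\mathcal H^k$ have the same null sets in $\Sigma$ \cite[Theorem 6.9]{Mattila}.

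For $\mathcal H^k$-a.e.\ $x$ we have $t^{-k}\int_{B_t(x)}\abs{\Delta u}^2\to0$ as $t\to0$ \cite[Corollary 3.2.3]{Ziemer}. By \eqref{eqn:sphere}, also $t^{2-m}\int_{B_t(x)}\abs{\nabla u}^2\to0$. We claim that $\lim_{t\to0}t^{-k}\mu(B_t(x))$ exists at every such point.

After rescaling, assume that $x=0$ and $B_1\subset\Omega$. Let $w_i$ and $\eta$ be as in the proof of Proposition \ref{prop:morrey}. Then $w_i\to w$ in $W^{1,2}$, with $\nabla w=\nabla u$ in $B_{3/4}$. Along a further subsequence, the measures $\abs{\nabla^2w_i}^2dx$ and $\abs{\nabla w_i+x^\alpha\nabla w_{i,\alpha}}^2dx$ converge weakly. The limit $\mu'$ of the first agrees with $\mu$ in $B_{3/4}$. For each $\rho$, the three terms of \eqref{eqn:key} with $w_i$ in place of $w$ then converge to limits $T_j(\rho)\geq0$. By \eqref{eqn:split},
\begin{equation*}
k\big(T_1(\rho)+T_2(\rho)+T_3(\rho)\big)=\lim_{i\to\infty}S(w_i,(1-\eta)X_\rho).
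\end{equation*}
The right side is Lipschitz in $\rho\in(0,1/2]$, since $(1-\eta)X_\rho$ is smooth in $(x,\rho)$ up to $\rho=0$. So it has a finite limit as $\rho\to0$. The same holds for $T_2$, which is monotone and bounded.

The functions $D(t)=t^{2-m}\int_{B_t}\abs{\nabla w}^2$ and $\Theta(t)=t^{-k}\mu'(B_t)$ are bounded on $(0,\infty)$, and $D(t)\to0$ as $t\to0$. By Fubini's theorem,
\begin{equation*}
T_3(\rho)\leq C\int_0^\infty\frac{t^{m}\,D(\rho t)}{(1+t^2)^{1+m/2}}\,\frac{dt}t,\qquad
T_1(\rho)=(m-2)\int_0^\infty\frac{t^{m-2}\,\Theta(\rho t)}{(1+t^2)^{m/2}}\,\frac{dt}t.
\end{equation*}
Thus $T_3(\rho)\to0$, and so $T_1(\rho)$ has a finite limit. This is \eqref{eqn:wiener}, for some $L$, with $K(t)=t^{m-2}(1+t^2)^{-m/2}$. The Mellin transform of this kernel is
\begin{equation*}
\frac{\Gamma(\frac{m-2+z}2)\,\Gamma(\frac{2-z}2)}{2\,\Gamma(\frac m2)},
\end{equation*}
which has no imaginary zero. We may therefore use \eqref{eqn:wiener} for the characteristic functions of $[1,\lambda]$ and $[1/\lambda,1]$, where $\lambda>1$. As $t^k\Theta(t)$ is nondecreasing, this gives
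\begin{equation*}
\lambda^{-k}L\leq\liminf_{t\to0}\Theta(t)\leq\limsup_{t\to0}\Theta(t)\leq\lambda^kL.
\end{equation*}
Letting $\lambda\to1$ proves the claim.

So $\mu$ has a positive and finite $k$-density at $\mu$-a.e.\ point of $\Sigma$. By the differentiation theorem for Radon measures, the restriction of $\mu$ to $\Sigma$ has the same density at $\mu$-a.e.\ point of $\Sigma$. By Preiss's theorem, a countably $k$-rectifiable set covers $\Sigma$ up to a $\mu$-null set, and hence up to an $\mathcal H^k$-null set.
\end{proof}

\end{document}
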